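\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Prx}{\mathbf{Pr}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bth}{\bm{\theta}}

\title{An Elementary Approach to Mean Estimation for General Norms\\ with Statistical Queries}
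\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Nikolov, Razenshteyn, and Waingarten (COLT 2019) proved that a symmetric norm is tractable for mean estimation with statistical queries exactly when its type-$2$ constant is polylogarithmic in the dimension, and that the Schatten-$p$ norm is tractable only for $p=2$. We give short, self-contained proofs of both theorems. The algorithm hashes coordinates into buckets and queries a Hadamard transform of each bucket. Both lower bounds come from one lemma about linear perturbations of a distribution, and need no tail bound beyond Hoeffding's inequality.
\end{abstract}

\section{Introduction}

In the statistical query (SQ) model of Kearns~\cite{Kea98}, an algorithm never sees a sample from the unknown distribution $D$. It names a function $h$ with values in $[-1,1]$ and is told the expectation of $h$ under $D$, up to an adversarial error $\tau$ called the tolerance. Feldman, Guzm\'an, and Vempala~\cite{FGV17}, motivated by stochastic convex optimization, asked how well such an algorithm can locate the mean of $D$.

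\begin{problem}[Mean estimation]\label{prob}
A normed space $X=(\R^d,\|\cdot\|_X)$ is given, and $D$ is an unknown distribution on its unit ball $B_X$. Using $d^{O(1)}$ queries of tolerance $\tau$, find a point $\widehat\mu$ for which the error $\|\widehat\mu-\Ex_{\bx\sim D}[\bx]\|_X$ is as small as possible.
\end{problem}

A norm (formally, a family of norms with $d\to\infty$) is \emph{tractable} if error $\tau\cdot\poly(\log d,\log(1/\tau))$ is achievable for all $\tau\in(0,1)$. It was shown in~\cite{FGV17} that $\ell_p$ is tractable exactly when $p\ge2$. Li, Nikolov, Razenshteyn, and Waingarten~\cite{LNRW19} extended this to all symmetric norms and also settled the Schatten norms. We know of no proofs of their two theorems other than the original ones. This paper gives simpler proofs.

\subsection{Our results}

\paragraph{Symmetric norms.} Call a norm \emph{symmetric} if permuting coordinates and changing their signs both preserve it. For these norms, tractability is decided by the following classical parameter.

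\begin{definition}
The \emph{type-$2$ constant} $T_2(X)$ is the least $T$ such that, for all $n$ and all $x_1,\dots,x_n\in X$,
\[
\Ex_{\bth\sim\{-1,1\}^n}\Big\|\sum_{i=1}^n\bth_ix_i\Big\|_X^2\le T^2\sum_{i=1}^n\|x_i\|_X^2 .
\]
\end{definition}

\begin{theorem}[\cite{LNRW19}]\label{thm:main}
A symmetric norm $X$ on $\R^d$ is tractable if and only if $T_2(X)\le\poly(\log d)$.
\end{theorem}

Our proof also gives the quantitative forms of this theorem. Theorem~\ref{thm:ub} reaches error $\eps$ with $2d\log(2d)$ queries of tolerance $\Omega(\eps/(T_2(X)\log d\log(d/\eps)))$. This is the tolerance of~\cite{LNRW19}, and for $d\ge4$ the number of queries is within their $3d\log d$. Theorem~\ref{thm:lb} implies their lower bound, for every norm and for the stronger $\VSTAT$ oracle. It holds in an explicit range of $\eps$, which is useful because tractability allows factors of $\log(1/\tau)$.

\paragraph{Schatten-$p$ norms.} The space $S_p$ consists of the real $d\times d$ matrices, normed by the $\ell_p$ norm of the singular values.

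\begin{theorem}[\cite{LNRW19}]\label{thm:schatten}
For fixed $p\in[1,\infty]$, the space $S_p$ is tractable if and only if $p=2$.
\end{theorem}

We show that, for small $\tau$, the optimal error is $\tau d^{|1/2-1/p|}$ up to logarithmic factors. Here our lower bound is weaker by a logarithmic factor than the quantitative statements in~\cite{LNRW19}. Remark~\ref{rem:logs} explains why those statements need a correction. Theorem~\ref{thm:schatten} is not affected.

\subsection{Techniques}

The outline of the algorithm is due to~\cite{FGV17,LNRW19}: cut the input into logarithmically many pieces, and estimate each piece well in both $\ell_2$ and $\ell_\infty$. Those papers cut by magnitude, run two algorithms on each piece, and search for a point consistent with both answers. Their $\ell_2$ algorithm rests on Kashin's representation or on random rotations.

We cut by \emph{rank}, so that each piece has at most $s$ nonzero coordinates for a known $s$. After hashing into $s$ buckets, each bucket holds only a few of them, and the rows of a Hadamard matrix become bounded queries. Inverting these matrices gives one linear estimate that is accurate in both norms. A single use of the type inequality then bounds its error in $X$; the corresponding step of~\cite{LNRW19} uses a second dyadic decomposition.

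For the lower bounds, \cite{LNRW19} use the statistical dimension of~\cite{FPV18}. For Theorem~\ref{thm:main} they also equalize the lengths of a type witness through the central limit theorem, and apply the Khintchine--Kahane and Paley--Zygmund inequalities. For Theorem~\ref{thm:schatten} they control a polynomial of degree $2d$ by hypercontractivity.

We keep variants of their hard instances, but always perturb the density \emph{linearly}, by an orthonormal system. Every query then moves by a linear form in the perturbation, and Bessel's inequality bounds the coefficients of that form. Unequal lengths go into the sampling probabilities. No anti-concentration inequality is needed, because a polynomially small fraction of hard perturbations is enough.

The individual devices are known. Hashing into buckets is standard in sketching~\cite{CCF02}, and is used for private estimation of sparse means in~\cite{ZWCFS22}. Hadamard queries are used for private distribution estimation, for example in~\cite{ASZ19}. The sorted blocks in Lemma~\ref{lem:blocks} are familiar from compressed sensing~\cite{CRT06}. Answering queries from a reference distribution is the usual route to SQ lower bounds~\cite{Kea98,FGRVX13}. Lemma~\ref{lem:few} is a classical argument; see~\cite{FLM77}, and~\cite{TJ79} for a stronger result. We prove everything that the two theorems require.

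\section{Preliminaries}

Throughout, $d\ge2$, $\log$ has base $2$, random variables are bold, and $A\gtrsim B$ means $A\ge cB$ for an absolute constant $c>0$. Hoeffding's inequality says that for uniform $\bth\in\{-1,1\}^n$, every $c\in\R^n$ and every $R>0$,
\begin{equation}\label{eq:hoeffding}
\Prx\big[|\langle\bth,c\rangle|>R\|c\|_2\big]\le2e^{-R^2/2}.
\end{equation}

\begin{definition}[Oracles~\cite{Kea98,FGRVX13}]
Given $h\colon B_X\to[-1,1]$, the oracle $\STAT(\tau)$ may return any number within $\tau$ of $\Ex_D[h]$. Given $h\colon B_X\to[0,1]$ with $\Ex_D[h]=m$, the oracle $\VSTAT(t)$ may return any number within $\max\{1/t,\sqrt{m(1-m)/t}\}$ of $m$.

A \emph{$(q,\tau,\eps)$-estimator} for $X$ is a randomized, possibly adaptive algorithm that makes at most $q\ge1$ queries to $\STAT(\tau)$ or $\VSTAT(1/\tau^2)$ and has error at most $\eps$ with probability at least $2/3$. This must hold for every $D$ on $B_X$ and every legal way of answering.
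\end{definition}

Note that an answer within $\tau\sqrt{\Var_D[h]}$ of $\Ex_D[h]$ is legal for both oracles. Both of our lower bounds are applications of the next lemma.

\begin{lemma}\label{lem:tilt}
Let $\bx\in B_X$ and $\bff\in\R^n$ be random vectors on one finite probability space. Suppose that $\bff_1,\dots,\bff_n$ have mean zero and are orthonormal, and that $\|\bff\|_1\le K$ always. Put $v_i=\Ex[\bff_i\bx]$. Let $\bth\in\{-1,1\}^n$ have any distribution such that
\[
\Prx\big[|\langle\bth,c\rangle|>R\|c\|_2\big]\le\beta\qquad\text{for all }c\in\R^n .
\]
If $X$ has a $(q,\tau,\eps)$-estimator, then for $\delta=\frac12\min\{\tau/R,\,1/K\}$,
\[
\Prx\Big[\delta\,\Big\|\sum_i\bth_iv_i\Big\|_X>2\eps\Big]\le3q\beta .
\]
\end{lemma}

\begin{proof}
Let $D$ be the law of $\bx$. For $\theta\in\{-1,1\}^n$, the random variable $1+\delta\langle\theta,\bff\rangle$ has mean $1$ and is at least $1/2$. Let $D_\theta$ be the law of $\bx$ after reweighting by this density. The means of $D_\theta$ and $D$ differ by $\delta\sum_i\theta_iv_i$. For a query $h$, put $c_h=\Ex[h(\bx)\bff]$. Then
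\[
\Ex_{D_\theta}[h]-\Ex_D[h]=\delta\langle\theta,c_h\rangle
\qquad\text{and}\qquad
\|c_h\|_2^2\le\Var_D[h]\le2\Var_{D_\theta}[h].
\]
The first inequality is Bessel's. The second holds because $D\le2D_\theta$ and $\Var[h]=\min_t\Ex[(h-t)^2]$. Say that $h$ \emph{exposes} $\theta$ if $|\langle\theta,c_h\rangle|>R\|c_h\|_2$. If it does not, then the display shows that $\Ex_D[h]$ is a legal answer for $D_\theta$.

Run the estimator on $D$ with exact answers. This run does not depend on $\bth$, so one of its queries exposes $\bth$ with probability at most $q\beta$.

Now fix $\theta$ with $\delta\|\sum_i\theta_iv_i\|_X>2\eps$. Make a second run on $D_\theta$ with the same coins, answering $\Ex_{D_\theta}[h]$ if $h$ exposes $\theta$ and $\Ex_D[h]$ otherwise. Unless the first run exposes $\theta$, the runs have the same output, which cannot be within $\eps$ of both means. Each run fails with probability at most $1/3$, so the first run exposes $\theta$ with probability at least $1/3$. Averaging over $\bth$ proves the lemma.
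\end{proof}

\section{Symmetric norms}

\subsection{An SQ algorithm for symmetric norms of type 2}

Let $X$ be symmetric, and put $\varphi(s)=\|e_1+\dots+e_s\|_X$. Shrinking a coordinate cannot increase the norm, since the result is a convex combination of the vector and its reflection in that coordinate. This has two consequences:
\begin{itemize}
\item[(a)] if $w$ has at most $s$ nonzero coordinates, then $\|w\|_X\le\varphi(s)\|w\|_\infty$;
\item[(b)] if $x\in B_X$, then the $s$-th largest of $|x_1|,\dots,|x_d|$ is at most $1/\varphi(s)$.
\end{itemize}
The type-$2$ constant enters the analysis only through the following inequality.

\begin{lemma}\label{lem:blocks}
For all $w\in\R^d$ and $s\in[d]$, we have $\|w\|_X\le T_2(X)\,\varphi(s)\big(\|w\|_\infty^2+\|w\|_2^2/s\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $w=w^1+w^2+\cdots$, where $w^1$ keeps the $s$ coordinates of largest absolute value, $w^2$ keeps the next $s$, and so on. Then $\|w^{j+1}\|_\infty^2\le\|w^j\|_2^2/s$. The supports are disjoint, so all sums $\sum_j\pm w^j$ have the same norm. By the type inequality and (a),
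\[
\|w\|_X^2\le T_2(X)^2\varphi(s)^2\sum_j\|w^j\|_\infty^2\le T_2(X)^2\varphi(s)^2\big(\|w\|_\infty^2+\|w\|_2^2/s\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hadamard}
Let $g\colon B_X\to\R^m$ satisfy $\|g(x)\|_1\le r$ for all $x$. Then at most $2m$ queries to $\STAT(\tau)$ determine $\Ex_D[g]$ up to $\ell_2$ error $r\tau$.
\end{lemma}

\begin{proof}
Let $N\in[m,2m)$ be a power of two, and let $H$ consist of $m$ columns of an $N\times N$ Hadamard matrix. Its entries are $\pm1$ and $H^\top H=NI$. Query the $N$ coordinates of $Hg(x)/r$, which lie in $[-1,1]$, and multiply the vector of answers by $rH^\top/N$. The answers have $\ell_2$ error at most $\tau\sqrt N$, and this matrix has operator norm $r/\sqrt N$.
\end{proof}

\begin{theorem}\label{thm:ub}
Let $X$ be a symmetric norm on $\R^d$ and let $\tau\in(0,1)$. There is a non-adaptive algorithm that makes at most $2d\log(2d)$ queries to $\STAT(\tau)$ and, with probability at least $1-\tau/(2d)$, has error
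\[
O\big(\tau\cdot T_2(X)\cdot\log d\cdot\log(d/\tau)\big).
\]
\end{theorem}

Since $T_2(X)\le\sqrt d$ by John's theorem, a prescribed error $\eps\in(0,1)$ is therefore reached with $\tau=\Omega(\eps/(T_2(X)\log d\log(d/\eps)))$.

\begin{proof}
Let $s$ range over the powers of two in $[d]$; there are at most $\log(2d)$ of them. Rank the coordinates of $x\in B_X$ by decreasing absolute value, breaking ties by index, and let $x^{(s)}$ keep those with rank in $[s,2s)$. Then $x=\sum_sx^{(s)}$. The piece $x^{(s)}$ has at most $s$ nonzero coordinates, and $\|x^{(s)}\|_\infty\le1/\varphi(s)$ by (b).

For each $s$, the algorithm throws the indices $1,\dots,d$ independently and uniformly into $s$ buckets. Put $L=\lceil2\log(2d/\tau)\rceil$. Call $x$ \emph{crowded} if, for some $s$, one of these $s$ buckets contains more than $L$ nonzero coordinates of $x^{(s)}$. A fixed $x$ is crowded with probability at most
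\[
\sum_s s\binom{s}{L+1}s^{-(L+1)}\le\frac{2d}{(L+1)!}\le\frac{2d}{2^L}\le\frac{\tau^2}{2d}.
\]
By Markov's inequality, with probability at least $1-\tau/(2d)$ the crowded points have $D$-measure at most $\tau$. Let $\bx\sim D$, and let $\by$ be $0$ if $\bx$ is crowded and $\bx$ otherwise. On this event $\|\Ex[\bx]-\Ex[\by]\|_X\le\tau$, so it suffices to estimate $\Ex[\by]=\sum_s\Ex[\by^{(s)}]$.

Fix $s$. The restriction of $\by^{(s)}$ to each of the $s$ buckets has $\ell_1$ norm at most $L/\varphi(s)$. Apply Lemma~\ref{lem:hadamard} to every nonempty bucket and concatenate the results. This takes at most $2d$ queries, and estimates $\Ex[\by^{(s)}]$ with an error vector $w$ whose $\ell_2$ norm on each bucket is at most $L\tau/\varphi(s)$. Hence
\[
\|w\|_\infty\le\frac{L\tau}{\varphi(s)}\qquad\text{and}\qquad\|w\|_2\le\sqrt s\cdot\frac{L\tau}{\varphi(s)},
\]
and Lemma~\ref{lem:blocks} gives $\|w\|_X\le\sqrt2\,T_2(X)L\tau$. The algorithm outputs the sum of these estimates over all $s$. Its error is at most $\tau+\sqrt2\,T_2(X)L\tau\log(2d)$.
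\end{proof}

\begin{remark}\label{rem:kashin}
One can remove both the randomness and the factor $\log(d/\tau)$ at the price of a black box. Using Kashin's representation, \cite{FGV17} estimate the mean of any distribution on the Euclidean unit ball with $\ell_2$ error $O(\tau)$, from $2d$ fixed queries to $\STAT(\tau)$. Apply this to $\varphi(s)\bx^{(s)}/\sqrt s$, and rescale to get an estimate of $\Ex[\bx^{(s)}]$. Also query each coordinate of $\varphi(s)\bx^{(s)}$, and move each coordinate of the estimate to the nearest value consistent with that answer. No coordinate gets worse, so the error has $\ell_2$ norm $O(\tau\sqrt s/\varphi(s))$, and its $\ell_\infty$ norm is at most $2\tau/\varphi(s)$. By Lemma~\ref{lem:blocks} the total error is $O(\tau\,T_2(X)\log d)$. This improves the bound of~\cite{LNRW19} by a logarithmic factor.
\end{remark}

\subsection{Lower bounds from the type-2 constant}

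In this subsection $X$ is an arbitrary norm on $\R^d$.

\begin{theorem}\label{thm:lb}
If $X$ has a $(q,\tau,\eps)$-estimator, then
\[
\eps\gtrsim T_2(X)\cdot\min\Big\{\frac{\tau}{\sqrt{\log(qd)}},\ \frac1d\Big\}.
\]
\end{theorem}

For $q\ge2$ we have $\log(qd)\le2\log q\log d$. Taking $\tau=\sqrt3\,\kappa$ thus gives the form stated in~\cite{LNRW19}.

\begin{corollary}
There is an absolute constant $c>0$ such that, for every $0<\eps<c\,T_2(X)/d$, an algorithm that reaches error $\eps$ with $q\ge2$ queries to $\VSTAT(1/(3\kappa^2))$ has
\[
q\ge\exp\Big(\Omega\Big(\frac{T_2(X)^2\kappa^2}{\eps^2\log d}\Big)\Big).
\]
\end{corollary}

We first check that the type constant is witnessed by polynomially many vectors. Put $n=d^2$. Let $T^2$ be the maximum of $\Ex\|\sum_{i=1}^n\bth_ix_i\|_X^2$ over all $x_1,\dots,x_n$ with $\sum_i\|x_i\|_X^2=1$, where $\bth$ is uniform. Clearly $T\ge1$.

\begin{lemma}\label{lem:few}
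$T_2(X)\le\sqrt{\pi/2}\cdot T$.
\end{lemma}

\begin{proof}
Take any $y_1,\dots,y_m$ with $\sum_j\|y_j\|_X^2=1$. The matrix $\sum_jy_jy_j^\top$ is a convex combination of matrices $uu^\top$ with $\|u\|_X=1$, and these lie in a space of dimension $d(d+1)/2<n$. By Carath\'eodory's theorem it equals $\sum_{i=1}^nz_iz_i^\top$ for some vectors with $\sum_i\|z_i\|_X^2=1$. For independent standard Gaussians $\bg_1,\bg_2,\dots$, the vectors $\sum_j\bg_jy_j$ and $\sum_i\bth_i\bg_iz_i$ are centered Gaussians with the same covariance. Therefore
\[
\frac2\pi\Ex\Big\|\sum_j\bth_jy_j\Big\|_X^2\le\Ex\Big\|\sum_j\bg_jy_j\Big\|_X^2=\Ex\Big\|\sum_{i=1}^n\bth_i\bg_iz_i\Big\|_X^2\le T^2\Ex\sum_{i=1}^n\bg_i^2\|z_i\|_X^2=T^2 .
\]
The first step is Jensen's inequality, after writing $\bg_j$ as $\bth_j|\bg_j|$ and using $\Ex|\bg_j|=\sqrt{2/\pi}$.
\end{proof}

\paragraph{The hard instance.} Let $x_1,\dots,x_n$ attain $T$, and put $p_i=\frac12(\|x_i\|_X^2+1/n)$, so that $\sum_ip_i=1$. Draw an index $\bm j$ from $(p_i)$ and an independent uniform sign $\bm\sigma$, and set
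\[
\bx=\frac{\bm\sigma\,x_{\bm j}}{\sqrt{2p_{\bm j}}}\in B_X,\qquad\bff=\frac{\bm\sigma\,e_{\bm j}}{\sqrt{p_{\bm j}}}\in\R^n .
\]
The coordinates of $\bff$ have mean zero and are orthonormal. Moreover, $\|\bff\|_1\le\sqrt2\,d$ and $\Ex[\bff_i\bx]=x_i/\sqrt2$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Apply Lemma~\ref{lem:tilt} with uniform $\bth$, $K=\sqrt2\,d$ and $R=\sqrt{2\ln(12qn)}$. By~\eqref{eq:hoeffding} we may take $\beta=1/(6qn)$. So the random variable $\bm F=\|\sum_i\bth_ix_i\|_X$ exceeds $2\sqrt2\,\eps/\delta$ with probability at most $1/(2n)$. By the triangle and Cauchy--Schwarz inequalities, $\bm F^2\le n$ always. Hence
\[
T^2=\Ex[\bm F^2]\le\frac{8\eps^2}{\delta^2}+\frac12 .
\]
Since $T\ge1$, this gives $\eps\ge\delta T/4$. Lemma~\ref{lem:few} and the definition of $\delta$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T_2(X)\le\poly(\log d)$, then $X$ is tractable by Theorem~\ref{thm:ub}. If $X$ is tractable, then for $\tau=1/d$ it has a $(d^{O(1)},\tau,\tau\cdot\poly(\log d))$-estimator, and Theorem~\ref{thm:lb} gives $T_2(X)\le\poly(\log d)$.
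\end{proof}

\section{Lower bounds for Schatten-$p$ norms}

The ratio of $\|M\|_{S_p}$ to the Frobenius norm $\|M\|_F$ lies between $1$ and $d^{1/p-1/2}$. The Frobenius norm is a symmetric norm on $\R^{d^2}$ with type-$2$ constant $1$, so Theorem~\ref{thm:ub} gives the following after rescaling.

\begin{corollary}\label{cor:sp}
In $S_p$, error $O(\tau\,d^{|1/2-1/p|}\log d\log(d/\tau))$ is achievable with $O(d^2\log d)$ queries to $\STAT(\tau)$.
\end{corollary}

The power of $d$ here is optimal.

\begin{theorem}\label{thm:sp}
If $S_p$ has a $(q,\tau,\eps)$-estimator, then
\[
\eps\gtrsim d^{|1/2-1/p|}\cdot\min\Big\{\frac{\tau}{\log(qd)},\ \frac1{d^2}\Big\}.
\]
\end{theorem}

Theorem~\ref{thm:schatten} follows: use Corollary~\ref{cor:sp} for $p=2$, and Theorem~\ref{thm:sp} with $\tau=d^{-2}$ for $p\ne2$.

\paragraph{The hard instance.} Let $\bQ$ be a uniformly random $d\times d$ signed permutation matrix, and set
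\[
\bx=d^{-1/p}\bQ\in B_{S_p},\qquad\bff_{ij}=\sqrt d\,\bQ_{ij}.
\]
Entries in different rows carry independent signs, and two entries in the same row have product zero. So the $\bff_{ij}$ have mean zero and are orthonormal. Moreover, $\|\bff\|_1=d^{3/2}$ and $v_{ij}=\Ex[\bff_{ij}\bx]=d^{-1/2-1/p}e_ie_j^\top$. We perturb by the rank-one sign matrix $\bth=\ba\bb^\top$, where $\ba,\bb\in\{-1,1\}^d$ are independent and uniform.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
For $p\le2$, the matrices $e_ie_i^\top$ show that $T_2(S_p)\ge d^{1/p-1/2}$, and we apply Theorem~\ref{thm:lb} in dimension $d^2$.

For $p>2$, use the instance above. Fix a matrix $C$ and $R>0$, and apply~\eqref{eq:hoeffding} first to each row of $C$ and then, given $\bb$, to the vector $C\bb$. Outside an event of probability $2(d+1)e^{-R/2}$,
\[
|\langle\bth,C\rangle|=|\ba^\top C\bb|\le\sqrt R\,\|C\bb\|_2\le R\,\|C\|_F .
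\]
So Lemma~\ref{lem:tilt} applies with $R=2\ln(8q(d+1))$, $\beta=1/(4q)$ and $K=d^{3/2}$. Since $\|\ba\bb^\top\|_{S_p}=d$, we always have $\|\sum_{i,j}\bth_{ij}v_{ij}\|_{S_p}=d^{1/2-1/p}$. As $3q\beta<1$, the lemma forces $2\eps\ge\delta\,d^{1/2-1/p}$.
\end{proof}

\begin{remark}[The logarithm in Theorem~\ref{thm:sp}]\label{rem:logs}
Section~4 of~\cite{LNRW19} makes two sharper claims, which we do not recover.

The first is that $d^{O(1)}$ queries require $\tau=O(\eps/d^{1/2-1/p})$, with no logarithm. This fails for $p=\infty$. Split the columns into $O(d/k)$ blocks of at most $k=\lceil\log d\rceil$ columns. For each block $\bx_j$, and each $u$ in a $\frac12$-net of its unit sphere of size at most $5^k$, estimate $\Ex[\bx_ju]$ by the Euclidean algorithm quoted in Remark~\ref{rem:kashin}. This takes $d^{O(1)}$ queries. Any matrix consistent with these estimates has spectral error $O(\tau)$ on each block, and hence error $O(\tau\sqrt{d/\log d})$ overall.

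The second is a bound with $\sqrt{\log q}$ where we have $\log(qd)$. It is derived from a lemma asserting subgaussian tails for the shift of every normalized query. But for the query $h(x)=d^{1/p-1/2}\sum_{i,j}x_{ij}$, the shift in their instance is a multiple of $(\sum_i\ba_i)(\sum_j\bb_j)/d$. This tends in law to a product of two independent Gaussians, whose tails are only exponential. We leave open whether the $\sqrt{\log q}$ bound holds.
\end{remark}

\end{document}
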